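\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\title[Invertibility of $\sigma$--harmonic mappings]
{A short proof of the invertibility criterion for $\sigma$--harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini and Nesi characterized the planar $\sigma$--harmonic
diffeomorphisms, for H\"older continuous $\sigma$, by the sign of the Jacobian
on the boundary. We give a short proof of their theorem which makes no use of
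quasiconformal mappings.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $B_r\subset\R^2$ be the open disk with center $0$ and radius $r$, and put
$B=B_1$. Let $\sigma$ be a field of real $2\times2$ matrices on $B$, not
necessarily symmetric, such that for some $K\ge1$
\begin{equation}\label{ell}
\sigma(x)\xi\cdot\xi\ge K^{-1}|\xi|^2,\qquad
\sigma^{-1}(x)\xi\cdot\xi\ge K^{-1}|\xi|^2
\qquad(x\in B,\ \xi\in\R^2).
\end{equation}
Let $\gamma$ be a simple closed curve, $D$ the domain it encloses, and
$\Phi:\partial B\to\gamma$ an orientation preserving diffeomorphism. We are
concerned with the weak solution
$U=(u^1,u^2)\in W^{1,2}(B;\R^2)\cap C(\overline B;\R^2)$ of
\begin{equation}\label{main}
\begin{cases}
\dv(\sigma\nabla u^i)=0&\text{in }B,\quad i=1,2,\\
U=\Phi&\text{on }\partial B,
\end{cases}
\end{equation}
and with the following question.

\emph{Can one tell from the boundary alone whether $U$ is a diffeomorphism?}

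For convex $D$, the invertibility of $U$ is the Rad\'o--Kneser--Choquet Theorem;
see \cite{duren} for $\sigma=I$ and \cite{bmn,AN01} for variable coefficients.
For general $D$ the question was answered by Alessandrini and Nesi, first for
$\sigma=I$ in \cite{AN09}, and then as follows.

\begin{theorem}[Alessandrini and Nesi \cite{AN21}]\label{main.th}
Let $\sigma$ satisfy \eqref{ell} and have entries in $C^\alpha(\overline B)$,
$0<\alpha<1$, and suppose that $U\in C^1(\overline B;\R^2)$. Then $U$ maps
$\overline B$ diffeomorphically onto $\overline D$ if and only if
\begin{equation}\label{d>0}
\det DU>0\quad\text{on }\partial B.
\end{equation}
\end{theorem}

The main task is to show that \eqref{d>0} prevents the functions
$u=\xi\cdot U$, $|\xi|=1$, from having critical points. In \cite{AN21} this is
done first for Lipschitz coefficients, by means of the index theory of
\cite{AM92}, the Stoilow factorization and the boundary regularity of its
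quasiconformal factor. Then $\sigma$ is mollified. Since a limit of
nonvanishing gradients may vanish, the passage to the limit relies on three
further results: the stability of the geometric index \cite{AM94}, a criterion
for local injectivity \cite{AN01}, and a theorem of Lewy type \cite{AN18}.

The proof below needs none of these. We argue by contradiction and
\emph{keep} a critical point $x_0$ of $u$ while the coefficients are smoothed.
To do so we subtract from the approximations of $u$ a small combination of two
solutions whose gradients are independent at $x_0$. If $x_0$ is a critical
point \emph{farthest from the origin}, the two solutions are needed only on a
disk slightly larger than $B_{|x_0|}$. There they are obtained by perturbing
the function $1/z$, with the pole placed just outside the disk. This reduces
the matter to analytic coefficients, for which Taylor's formula suffices.

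Counting critical points by winding numbers is the strategy of
\cite{AM92,AN09,AN21}, see also \cite{KZ} for pluriharmonic mappings, and the
smoothing of $\sigma$ is taken from \cite{AN21}. Freezing the coefficients is
the usual way to construct local solutions with independent gradients, see for
instance \cite{JLS}. Such solutions are normally made global by Runge
approximation, as in \cite{AC}, which requires unique continuation; our choice
of $x_0$ avoids this step. Local approximations which keep a critical point are
used in regularity theory \cite{T}. A different treatment of critical points
for symmetric H\"older coefficients, through level curves, is given in
\cite{CZZ}.

Section \ref{S2} states the classical facts we use and treats analytic
coefficients. Theorem \ref{main.th} is proved in Section \ref{S3}. In Section
\ref{S4} we observe that the same proof covers locally Dini continuous
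coefficients.

\section{The analytic case}\label{S2}

The second inequality in \eqref{ell}, applied to the vector $\sigma\xi$, gives
$|\sigma\xi|\le K|\xi|$. Extend $\sigma$ by $\sigma(x)=\sigma(x/|x|)$ for
$|x|>1$. Then, for a suitable constant $L$, it belongs to the class $\M$ of
matrix fields $A$ such that
\begin{equation}\label{class}
A(x)\xi\cdot\xi\ge K^{-1}|\xi|^2,\quad |A(x)\xi|\le K|\xi|,\quad
|A(x)-A(y)|\le L|x-y|^\alpha
\end{equation}
for all $x,y,\xi\in\R^2$. A function $v\in W^{1,2}_{\rm loc}(\Omega)$ is
\emph{$A$--harmonic} in the open set $\Omega$ if $\dv(A\nabla v)=0$ weakly, and
it has \emph{finite energy} if $\nabla v\in L^2(\Omega)$. For mappings these
terms refer to the components. We use two regularity theorems. In both,
$A\in\M$ and $v$ is $A$--harmonic in $\Omega$.

\begin{itemize}
\item[(S)] \emph{Interior Schauder estimate} \cite[Chapter 5]{GM}. We have
$v\in C^1(\Omega)$ and
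$\|\nabla v\|_{C^\alpha(Q)}\le C\|\nabla v\|_{L^2(\Omega)}$ for every closed
disk $Q\subset\Omega$, where $C$ depends only on $K,L,\alpha,Q,\Omega$.
\item[(A)] \emph{Analyticity} \cite[Theorem 7.5.1]{Ho}. If $A$ is real
analytic, so is $v$.
\end{itemize}

We identify $\R^2$ with $\mathbb C$. If a continuous vector field $X$ has no
zeros on a counterclockwise oriented circle $\Gamma$, we set
\[
\ind(X,\Gamma)=\frac1{2\pi}\int_\Gamma{\rm d}\arg X .
\]
This integer is invariant under homotopies without zeros. In particular
\begin{equation}\label{rouche}
\ind(X+Y,\Gamma)=\ind(X,\Gamma)\quad\text{if }|Y|<|X|\text{ on }\Gamma .
\end{equation}
Its value on small circles around an isolated zero is the \emph{index} of that
zero. If $X$ is continuous on the closed disk bounded by $\Gamma$ and has
finitely many zeros there, then $\ind(X,\Gamma)$ is the sum of their indices.

Finally, let $A_0\in\M$ be constant and let $S$ be the positive definite square
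root of $\frac12(A_0+A_0^T)$. The chain rule gives, for every smooth $h$,
\begin{equation}\label{const}
\dv\big(A_0\nabla(h\circ S^{-1})\big)=(\Delta h)\circ S^{-1}.
\end{equation}

The following lemma is classical, compare \cite{HW,AM92}.

\begin{lemma}\label{analytic}
Let $A\in\M$ be real analytic, let $v$ be $A$--harmonic in $B_s$, and let
$0<\rho<s$. If $\nabla v\ne0$ on $\partial B_\rho$ and
$\ind(\nabla v,\partial B_\rho)=0$, then $\nabla v\neq0$ in $B_\rho$.
\end{lemma}

\begin{proof}
By (A), $v$ is analytic, and it is not constant. Hence, at a critical point
$p$, the Taylor series of $v(p+y)-v(p)$ begins with a nonzero homogeneous
polynomial $P(y)$ of degree $m\ge2$. The terms of degree $m-2$ in the equation
give $\dv(A(p)\nabla P)=0$. By \eqref{const} with $A_0=A(p)$, we have
$P=h\circ S^{-1}$, where $h(z)=\operatorname{Re}(cz^m)$ and $c\ne0$. Thus
\[
\nabla P(y)=S^{-1}\nabla h(S^{-1}y),\qquad
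\nabla h(z)=m\,\bar c\,\bar z^{\,m-1}.
\]
So $\nabla P$ vanishes only at $0$, and deforming $S$ linearly to the identity
shows that its index there is $1-m$. Since $\nabla P$ is homogeneous of degree
$m-1$ and $\nabla v(p+y)=\nabla P(y)+O(|y|^m)$, the point $p$ is an isolated
zero of $\nabla v$, of index $1-m<0$ by \eqref{rouche}. The zeros in
$\overline{B_\rho}$ are therefore finite in number, and their indices are
negative with sum $0$. Hence there are none.
\end{proof}

\section{Proof of Theorem \ref{main.th}}\label{S3}

We first carry Lemma \ref{analytic} over to the coefficient $\sigma$.

\begin{proposition}\label{key}
Let $u\in C^1(\overline B)$ be $\sigma$--harmonic in $B$. If $\nabla u\ne0$ on
$\partial B$ and $\ind(\nabla u,\partial B)=0$, then $\nabla u\ne0$ in $B$.
\end{proposition}

Two lemmas are needed. The first is a standard stability statement, which will
serve both to freeze and to smooth the coefficients.

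\begin{lemma}\label{stab}
Let $\Omega$ be a disk or a half--plane, and let $A_n,A\in\M$ with $A_n\to A$
pointwise. If $v$ is $A$--harmonic in $\Omega$ with finite energy, then there
are $A_n$--harmonic functions $v_n$ in $\Omega$, with finite energy, such that
$\nabla v_n\to\nabla v$ locally uniformly.
\end{lemma}

\begin{proof}
The functions of finite energy in $\Omega$, modulo constants, form a Hilbert
space $E$ with norm $\|\nabla\varphi\|_{L^2(\Omega)}$. By the Lax--Milgram
Lemma there is $v_n\in E$ such that
\[
\int_\Omega A_n\nabla v_n\cdot\nabla\varphi
=\int_\Omega A\nabla v\cdot\nabla\varphi\qquad\text{for all }\varphi\in E.
\]
The right--hand side vanishes for $\varphi\in C_c^\infty(\Omega)$, so $v_n$ is
$A_n$--harmonic. The choice $\varphi=v_n-v$ and dominated convergence give
\[
\|\nabla v_n-\nabla v\|_{L^2(\Omega)}
\le K\|(A-A_n)\nabla v\|_{L^2(\Omega)}\to0 .
\]
By (S) and the Arzel\`a--Ascoli Theorem, the convergence is locally uniform.
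\end{proof}

\begin{lemma}\label{frame}
For every $x_0\in B$ there are $s\in(|x_0|,1)$ and a $\sigma$--harmonic mapping
$W:B_s\to\R^2$, with finite energy, such that $DW(x_0)$ is invertible.
\end{lemma}

\begin{proof}
Write $x_0=|x_0|e$ with $|e|=1$, and let $H=\{y:y\cdot e<1\}$. Take $S$ as in
\eqref{const} with $A_0=\sigma(x_0)$, and define
\[
V(y)=\frac1{S^{-1}(y-2e)},\qquad y\in H,
\]
where the vector in the denominator is read as a complex number. As $1/z$ is
conformal for $z\neq0$, the matrix $DV(0)$ is invertible and, by \eqref{const},
$V$ is $\sigma(x_0)$--harmonic. It has finite energy, because
$|DV(y)|\le C|y-2e|^{-2}$ and $|y-2e|>1$ in $H$.

The fields $A_n(y)=\sigma(x_0+y/n)$ belong to $\M$ and tend pointwise to
$\sigma(x_0)$. Lemma \ref{stab} provides $A_n$--harmonic mappings $V_n$ in $H$,
with finite energy, such that $DV_n(0)\to DV(0)$. Fix $n$ so large that
$DV_n(0)$ is invertible and $s=|x_0|+1/n<1$. Then $W(x)=V_n(n(x-x_0))$ has the
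required properties in the half--plane $\{x\cdot e<s\}$, which contains $B_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that the compact set $\{\nabla u=0\}\subset B$ is not empty, and let
$x_0$ be one of its points of largest modulus. Take $s$ and $W$ from Lemma
\ref{frame}, and fix $\rho\in(|x_0|,s)$. Since $\nabla u\ne0$ for
$\rho\le|x|\le1$, we have $\ind(\nabla u,\partial B_\rho)=0$.

Let $\sigma_n$ be the convolution of $\sigma$ with the Gaussian
$\frac n\pi\exp(-n|x|^2)$. It is real analytic, it tends to $\sigma$ pointwise,
and it belongs to $\M$ because averaging preserves \eqref{class}. By Lemma
\ref{stab} there are $\sigma_n$--harmonic $u_n$ and $W_n$ in $B_s$ with
$\nabla u_n\to\nabla u$ and $DW_n\to DW$ locally uniformly. For large $n$ the
matrix $DW_n(x_0)$ is invertible, and we set
\[
v_n=u_n-a_n\cdot W_n,\qquad a_n=\big(DW_n(x_0)^T\big)^{-1}\nabla u_n(x_0).
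\]
Then $v_n$ is $\sigma_n$--harmonic in $B_s$ and $\nabla v_n(x_0)=0$. Moreover
$a_n\to0$, because $\nabla u(x_0)=0$ and $DW(x_0)$ is invertible. Hence
$\nabla v_n\to\nabla u$ uniformly on $\partial B_\rho$. For large $n$ it
follows that $\nabla v_n\ne0$ on $\partial B_\rho$ and, by \eqref{rouche}, that
$\ind(\nabla v_n,\partial B_\rho)=0$. This contradicts Lemma \ref{analytic}.
\end{proof}

What remains is plane topology. Besides the Jordan Curve Theorem we use the
Theorem of Turning Tangents \cite{hopf}: the tangent vector of a regular,
positively oriented, simple closed $C^1$ curve makes exactly one
counterclockwise turn.

\begin{proof}[Proof of Theorem \ref{main.th}]
Assume \eqref{d>0}, which in complex notation reads $|U_{\bar z}|<|U_z|$ on
$\partial B$. Let $|\xi|=1$ and $u=\xi\cdot U=\operatorname{Re}(\bar\xi U)$. At
$z=e^{i\vartheta}$ we have
\[
\frac{d\Phi}{d\vartheta}=izU_z-i\bar zU_{\bar z},\qquad
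\nabla u=2u_{\bar z}=\xi\,\overline{U_z}+\bar\xi\,U_{\bar z}.
\]
In both sums the first term has strictly larger modulus than the second. Thus
$\nabla u\ne0$ on $\partial B$, and \eqref{rouche} gives
\[
\ind(\nabla u,\partial B)=-\ind(U_z,\partial B)
=1-\ind\Big(\frac{d\Phi}{d\vartheta},\partial B\Big)=0 .
\]
By Proposition \ref{key}, $\nabla u=DU^T\xi$ has no zeros. As $\xi$ is
arbitrary,
\begin{equation}\label{nonzero}
\det DU\ne0\quad\text{on }\overline B.
\end{equation}

We now draw the consequences of \eqref{nonzero} alone. Let $\varepsilon=\pm1$
be the constant sign of $\det DU$. For $q\notin\gamma$ the zeros of $U-q$ are
isolated, hence finite in number, and each has index $\varepsilon$. Since
$\Phi$ preserves the orientation,
\begin{equation}\label{count}
\varepsilon\,\#U^{-1}(q)=\ind(\Phi-q,\partial B)=
\begin{cases}1&\text{if }q\in D,\\0&\text{if }q\notin\overline D.\end{cases}
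\end{equation}
The open set $U(B)$ thus misses $\R^2\setminus\overline D$, and so it also
misses the boundary $\gamma$ of that set. Therefore $U$ maps $B$ bijectively
onto $D$, and it is a homeomorphism of $\overline B$ onto $\overline D$. By
\eqref{nonzero} and the Inverse Function Theorem it is a diffeomorphism.

Conversely, if $U$ is a diffeomorphism then \eqref{nonzero} holds, and
\eqref{count} forces $\varepsilon=1$. This gives \eqref{d>0}.
\end{proof}

\section{An extension}\label{S4}

H\"older continuity was needed only for the compactness of gradients in Lemma
\ref{stab}, and so it can be relaxed. We say that $\sigma$ is \emph{Dini
continuous} on a set if $|\sigma(x)-\sigma(y)|\le\omega(|x-y|)$ there, with
$\omega$ nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$.

\begin{theorem}\label{dini}
Theorem \ref{main.th} remains true if, instead of being H\"older continuous on
$\overline B$, the field $\sigma$ is Dini continuous on each compact subset of
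$B$.
\end{theorem}

\begin{proof}
Only Proposition \ref{key} has to be checked. Choose $R<1$ such that
$\nabla u\ne0$ for $R\le|x|\le1$. Replacing $u(x)$, $\sigma(x)$ by $u(Rx)$,
$\sigma(Rx)$, we may assume that $\sigma$ is Dini continuous on $\overline B$,
with modulus $\omega$. Define $\M$ with $\omega(|x-y|)$ in place of
$L|x-y|^\alpha$. This class again contains the extension of $\sigma$, its
rescalings $A_n$ and its averages $\sigma_n$. In place of (S) we use
\cite[Theorem 1.5 and the estimates of Section 2.2]{DK}: for $A\in\M$, an
$A$--harmonic function $v$ is $C^1$, and on a closed disk $Q\subset\Omega$ the
supremum and the modulus of continuity of $\nabla v$ are bounded in terms of
$K,\omega,Q,\Omega$ and $\|\nabla v\|_{L^2(\Omega)}$. Lemma \ref{stab} follows
as before, and the other proofs are unchanged.
\end{proof}

\begin{remark}
Continuity of $\sigma$ is not enough, as a familiar logarithmic variant of
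Meyers' radial example \cite{meyers} shows. Let
\[
U(x)=\frac{x}{1-\log|x|},\qquad \sigma=(\det DU)\,(DU^TDU)^{-1}
\qquad(0<|x|\le1),
\]
with $U(0)=0$ and $\sigma(0)=I$. The matrix $\sigma$ is symmetric with
eigenvalues $\lambda^{\pm1}$, where $\lambda=1+(1-\log|x|)^{-1}$. So it is
continuous on $\overline B$ and satisfies \eqref{ell} with $K=2$. The mapping
$U$ is $C^1$ on $\overline B$, and it is $\sigma$--harmonic because the fields
$\sigma\nabla u^i$ are the columns of the adjugate of $DU$. On $\partial B$ we
have $U(x)=x$ and $\det DU=2$, and yet $DU(0)=0$.
\end{remark}

\end{document}
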